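\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}

\title{Scalar Field as a Stable Bose--Einstein Condensate\\ around a Kerr Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scalar field with a repulsive quartic self--interaction around a static black hole resembles a trapped Bose--Einstein condensate, but it leaks through the horizon. We prove that a rotating black hole supports exact and stable condensates. On every Kerr background with $0<a<M$, a finite energy test field with winding number $m\ge1$ and frequency $\omega=m\Omega_H$ exists if and only if its mass parameter lies strictly between $\omega$ and the mass $\sigma_m$ of the fundamental linear cloud. The nodeless solution is unique up to a phase, and it is nonlinearly stable for all times among fields with the same winding number. Near $\sigma_m$, generic small seeds with that winding number grow by superradiance and then stay close to it forever. We also prove the Thomas--Fermi approximation for its density, with an error bound uniform in $m$.
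\end{abstract}

\section{Introduction}

Light scalar fields are among the most studied candidates for dark matter. Their occupation numbers are so large that they behave as classical waves, as does the order parameter of a cold atomic gas. It is therefore natural to ask whether a self--interacting scalar field, held by the gravity of a black hole, behaves as a Bose--Einstein condensate in a trap.

Castellanos, Escamilla-Rivera, Mac\'ias and N\'u\~nez \cite{CEMN} addressed this question for static black holes, building on the long lived linear configurations of \cite{wigs}. They wrote the Klein--Gordon equation in Gross--Pitaevskii form and obtained density profiles by assuming the Thomas--Fermi approximation. Charged black holes were treated in \cite{charged}. These clouds are only quasi--stationary. The accuracy of the approximation, the stability of the cloud and the effect of rotation were all left open in \cite{CEMN}.

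If the horizon rotates with angular velocity $\Omega_H$, a field proportional to $e^{i(m\varphi-\omega t)}$ has no flux through it when $\omega=m\Omega_H$. Linear clouds with this property exist for special values of the mass \cite{Hod12,SR,HR}; see \cite{Chen} for recent thresholds. They have nearby growing modes \cite{SR}, and they continue into hairy black holes \cite{HR,CSR}. Self--interacting clouds have been computed numerically for a $Q$--ball potential \cite{Qclouds}, for a repulsive quartic potential coupled to gravity \cite{HRR}, and for an attractive quartic potential \cite{Mennenga}. The saturation of superradiance has been studied by rate equations \cite{BGLS} and, for vector fields, by simulations \cite{EP}.

The work closest to ours is that of Guo, Wen and Zeng \cite{GWZ}, who carried the model of \cite{CEMN} over to Kerr. They projected the nonlinearity on a single mode, solved the resulting equation numerically, and tested the Thomas--Fermi profile. They found toroidal clouds, and estimated that the repulsion can quench superradiance only within a narrow mass window.

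In this paper we treat the full nonlinear equation on Kerr, with no projection and no non--relativistic limit. We determine the exact window in which a stationary condensate exists, and we prove uniqueness, stability, formation from small seeds near the threshold, and the Thomas--Fermi limit. To our knowledge none of these statements had been proved for a self--interacting cloud on Kerr. As in \cite{CEMN}, the field is a test field. Its winding number is fixed throughout, so that its stress--energy tensor is axisymmetric.

Section~2 derives the Gross--Pitaevskii equation and constructs the condensate. Section~3 deals with its stability and formation. Section~4 is devoted to the Thomas--Fermi approximation, and Section~5 contains the conclusions.

\section{Rotating space analogy}

\subsection{Gross--Pitaevskii equation and free energy}

We set $G=c=1$ and consider
\begin{equation}\label{KG}
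\Box\Phi=(\sigma^2+\lambda|\Phi|^2)\Phi,\qquad \sigma>0,\quad\lambda>0,
\end{equation}
on a Kerr background with $0<a<M$. In Boyer--Lindquist coordinates,
\[
\Sigma\Box=\D-\frac{[(r^2+a^2)\partial_t+a\partial_\varphi]^2}{\Delta}
+\frac{(a\sin^2\theta\,\partial_t+\partial_\varphi)^2}{\sin^2\theta},\qquad
\D=\partial_r\Delta\partial_r+\frac{1}{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta .
\]
Here $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=(r-r_+)(r-r_-)$ and $r_\pm=M\pm\sqrt{M^2-a^2}$. Fix an integer $m\ge1$ and write
\begin{equation}\label{ansatz}
\Phi=e^{i(m\varphi-\omega t)}\psi(\tau,r,\theta),\qquad
\omega=m\Omega_H=\frac{ma}{r_+^2+a^2},\qquad \tau=t+\int\frac{2Mr}{\Delta}\,dr .
\end{equation}
Since $\psi$ depends on time, only the dependence on $\varphi$ has been restricted. The coordinates $\tau$ and $\tilde\varphi=\varphi+\int a\,dr/\Delta$ are regular at the future horizon. So is the phase in \eqref{ansatz}, because $\varphi-\Omega_Ht=\tilde\varphi-\Omega_H\tau+2M\Omega_H\ln(r-r_-)$ up to a constant.

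Substitution gives
\begin{equation}\label{evol}
A\psi_{\tau\tau}-4Mr\,\psi_{r\tau}-2(M+iB)\psi_\tau+L\psi+\lambda\Sigma|\psi|^2\psi=0,
\qquad L=-\D+\Sigma(\sigma^2-\omega^2p),
\end{equation}
where
\begin{gather}
A=\Sigma+2Mr,\qquad B=\omega\Big[\frac{(r^2+a^2)(r+r_+)}{r-r_-}+r_+^2+a^2\cos^2\theta\Big],\nonumber\\
\Sigma p=\frac{(r-r_+)(r+r_+)^2}{r-r_-}-\frac{(r_+^2+a^2\cos^2\theta)^2}{a^2\sin^2\theta}.\label{p}
\end{gather}
A stationary field $\psi=u(r,\theta)$ thus obeys the Gross--Pitaevskii equation
\begin{equation}\label{GP}
Lu+\lambda\Sigma|u|^2u=0 .
\end{equation}
The trap is described by the geometric function $p$. From \eqref{p} and $a<r_+$ we have
\begin{equation}\label{pbound}
p<1+\frac{2r_+}{r}\le3,\qquad p=1+\frac{2M}{r}+O\Big(\frac1{r^2\sin^2\theta}\Big).
\end{equation}
Its maximum $p_{\max}$ therefore lies in $(1,3)$.

From now on $\int$ is the integral over $r>r_+$ with measure $dr\,d\Omega$, and $\oint$ is the integral over $r=r_+$ with measure $d\Omega$. We write $x\lesssim y$ for $x\le Cy$, and define
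\begin{gather*}
|\nabla\psi|^2=\Delta|\psi_r|^2+|\psi_\theta|^2,\qquad \|\psi\|_k^k=\int\Sigma|\psi|^k,\\
\|\psi\|_H^2=\int\Big(|\nabla\psi|^2+\frac{|\psi|^2}{\sin^2\theta}+\Sigma|\psi|^2\Big),\qquad
\|(\psi,\psi_\tau)\|_X^2=\|\psi\|_H^2+\int|\psi_r|^2+\|\psi_\tau\|_2^2 .
\end{gather*}
The corresponding spaces are $H$ and $X$. The norm of $X$ is equivalent to the usual $H^1\times L^2$ norm of $(\Phi,\partial_\tau\Phi)$ on a slice of constant $\tau$. It does not degenerate at the horizon. The quadratic form of $L$ is
\begin{equation}\label{q}
q_\sigma[\psi]=\int\Big(|\nabla\psi|^2+\frac{m^2|\psi|^2}{\sin^2\theta}+(\sigma^2-\omega^2)\Sigma|\psi|^2\Big)-\int V|\psi|^2,
\end{equation}
where $V=2M\omega^2r+O(1)$ is smooth and independent of $\sigma$.

Define the Gross--Pitaevskii functional and the free energy by
\[
E[\psi]=q_\sigma[\psi]+\frac\lambda2\|\psi\|_4^4,\qquad \F=\int A|\psi_\tau|^2+E[\psi].
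\]
Multiplying \eqref{evol} by $2\psi_\tau^*$ and integrating the real part, we find
\begin{equation}\label{flux}
\dot\F=-4Mr_+\oint|\psi_\tau|^2\le0 .
\end{equation}
The quantity $\F$ is the energy associated with the Killing field $\partial_t+\Omega_H\partial_\varphi$. It equals the energy minus $\omega$ times the particle number, so the horizon acts as a particle reservoir with chemical potential $m\Omega_H$.

The Cauchy problem for \eqref{KG} on Kerr is globally well posed \cite{Nicolas}. The standard argument applies to our slices as well. They are uniformly spacelike, the horizon is an outflow boundary, the cubic term is locally Lipschitz from $H^1$ to $L^2$, and the positive energy of the normal observers grows at most exponentially. Hence data in $X$ give a unique solution for $\tau\ge0$, which depends continuously on the data and on $\lambda\ge0$. Smooth data of bounded support give smooth solutions. We derive the dynamical estimates for these, and extend them to $X$ by density.

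\subsection{The linear cloud}

The degeneracy of $L$ at the horizon is that of polar coordinates. Put $r=r_++|y|^2$ with $y\in\mathbb R^2$. On radial functions of $y$ we have $dr=d^2y/\pi$ and
$\partial_r\Delta\partial_r=\frac14\operatorname{div}_y(r-r_-)\operatorname{grad}_y$.
For bounded $r$, the norm of $H$ is thus equivalent to the $H^1$ norm of $e^{im\varphi}\psi$ on $\mathbb R^2\times S^2$. There $L$ is elliptic with smooth coefficients. We shall use four facts.
\begin{itemize}
\item[(a)] $\|\psi\|_4\lesssim\|\psi\|_H$. This is the Sobolev inequality, in four dimensions near the horizon and in three dimensions elsewhere.
\item[(b)] The term $\int V|\psi|^2$ is continuous along weakly convergent sequences in $H$, by Rellich's theorem and because $V/\Sigma\to0$ at infinity.
\item[(c)] Smooth functions of bounded support that vanish near the axis are dense in $H$. The error from a cutoff at the axis is controlled by the term $|\psi|^2/\sin^2\theta$.
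\item[(d)] If $f\in H$ solves $Lf=0$, or is a bounded solution of \eqref{GP}, then $e^{im\varphi}f$ is smooth on $\mathbb R^2\times S^2$. Being radial in $y$, it is smooth in $r$ up to $r_+$ \cite{Whitney}. If $f\ge0$ and $f\ne0$, the strong maximum principle gives $f>0$ off the axis, also on the horizon.
\end{itemize}

Define the threshold mass by
\begin{equation}\label{sigmam}
\sigma_m^2=\sup_{\psi\in H,\ \|\psi\|_2=1}\int\big(\omega^2\Sigma p|\psi|^2-|\nabla\psi|^2\big)\le\omega^2p_{\max},
\end{equation}
so that $q_\sigma\ge0$ exactly when $\sigma\ge\sigma_m$. For a bump function $\chi$ supported in $(1,2)$, Eq.~\eqref{q} gives $q_\omega[\chi(r/\ell)\sin\theta]=-c\ell^2+O(\ell)$ with $c>0$. Hence $\sigma_m>\omega$.

A maximizing sequence for \eqref{sigmam} is bounded in $H$, and $q_{\sigma_m}$ tends to zero along it. By (b), a weak limit has $q_{\sigma_m}\le0$. The limit is not zero, since otherwise \eqref{q} would give $\liminf q_{\sigma_m}\ge\sigma_m^2-\omega^2$. Its normalized modulus $u_m$ satisfies
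\begin{equation}\label{um}
Lu_m=(\sigma^2-\sigma_m^2)\Sigma u_m,\qquad u_m\ge0,\qquad\|u_m\|_2=1 .
\end{equation}
This is the known fundamental linear cloud; compare the variational constructions in \cite{SR,CSR}.

\begin{lemma}\label{gap}
Let $\sigma>\omega$ and let $U\ge0$ be bounded. Suppose that $f\in H$ solves $(L+\Sigma U)f=0$ and is smooth and positive off the axis, horizon included. Put $Q[\psi]=q_\sigma[\psi]+\int\Sigma U|\psi|^2$, and decompose
\begin{equation}\label{split}
\psi=zf+\eta,\qquad z\in\mathbb C,\qquad \int\Sigma f\eta=0 .
\end{equation}
Then $Q[\psi]=Q[\eta]\ge c\|\eta\|_H^2$, with $c>0$ independent of $\psi$.
\end{lemma}

\begin{proof}
The equality follows from the equation for $f$. For $\psi$ as in (c), testing that equation with $|\psi|^2/f$ gives $Q[\psi]=\int f^2|\nabla(\psi/f)|^2$. By density and Fatou's lemma, $Q[\psi]\ge\int f^2|\nabla(\psi/f)|^2$ on $H$. Thus $Q\ge0$, and $Q$ vanishes only on multiples of $f$.

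Suppose that $\|\eta_j\|_H=1$, $\int\Sigma f\eta_j=0$ and $Q[\eta_j]\to0$. By (b), any weak limit has $Q\le0$. It is orthogonal to $f$, so it vanishes. Then $\int V|\eta_j|^2\to0$, and \eqref{q} gives $\liminf Q[\eta_j]>0$, a contradiction.
\end{proof}

\subsection{The condensate}

\begin{theorem}\label{T1}
Equation \eqref{GP} has a nonzero weak solution in $H$, real or complex, if and only if
\begin{equation}\label{window}
m\Omega_H<\sigma<\sigma_m .
\end{equation}
In this window there is exactly one nonzero solution $u\ge0$. It is positive off the axis, defines a field that is smooth up to the future horizon, and satisfies $\lambda u^2\le\omega^2p_{\max}-\sigma^2$. The minimizers of $E$ on $H$ are exactly the functions $e^{i\gamma}u$, $\gamma\in\mathbb R$.
\end{theorem}

We call $u$ the condensate. The argument inside the window is in the spirit of \cite{BO,LM}, and the one below the window adapts the method of Kato \cite{Kato}.

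\begin{proof}
\emph{Above the window.} Any solution has $q_\sigma[u]+\lambda\|u\|_4^4=0$. For $\sigma\ge\sigma_m$ this forces $u=0$.

\emph{Inside the window.} We have $V\le\frac12(\sigma^2-\omega^2)\Sigma$ outside a bounded set. On that set, $\frac\lambda2\Sigma|\psi|^4-V|\psi|^2$ is bounded below. Hence $E[\psi]\ge c\|\psi\|_H^2-C$. By (b), $E$ is weakly lower semicontinuous, so it has a minimizer. The minimizer is nonzero, because $E[\delta u_m]<0$ for small $\delta$. Its modulus is also a minimizer and solves \eqref{GP}.

Now let $u\ge0$ be any nonzero solution, and define $\mu>0$ by $\lambda\mu^2=\omega^2p_{\max}-\sigma^2$. Where $u>\mu$ we have $\sigma^2-\omega^2p+\lambda u^2>0$. Testing \eqref{GP} with $(u-\mu)_+$ therefore gives $u\le\mu$, and (d) applies. Let $Q$ be the form of Lemma~\ref{gap} with $f=u$ and $U=\lambda u^2$. Since $E[u]=-\frac\lambda2\|u\|_4^4$, expanding the square shows that
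\begin{equation}\label{key}
E[\psi]-E[u]=Q[\psi]+\frac\lambda2\big\||\psi|^2-u^2\big\|_2^2\qquad\text{for all }\psi\in H.
\end{equation}
By Lemma~\ref{gap}, the right side is nonnegative and vanishes only for $\psi=e^{i\gamma}u$. Every nonzero nonnegative solution is thus a minimizer, and any two of them coincide.

\emph{Below the window.} Let $\sigma\le\omega$, and let $u\in H$ be a solution. For $r>r_+$ the equation for $e^{im\varphi}u$ is a subcritical elliptic equation in three dimensions, so this function is smooth there. With primes denoting $\partial_r$, the function $w=\sqrt\Delta\,u$ satisfies
\[
w''+kw-\frac{\mathcal Aw}{\Delta}-\frac{\lambda\Sigma|w|^2w}{\Delta^2}=0,
\]
where
\begin{align*}
\mathcal A&=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{(m-a\omega\sin^2\theta)^2}{\sin^2\theta}+\sigma^2a^2\cos^2\theta\ \ge0,\\
k&=\frac{\omega^2(r^2-r_+^2)^2+M^2-a^2}{\Delta^2}-\frac{\sigma^2r^2}{\Delta}=k_0+\frac{k_1}r+\frac{k_2}{r^2}+\dots
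\end{align*}
Here $k_0=\omega^2-\sigma^2\ge0$ and $k_1=2M(2\omega^2-\sigma^2)>0$. In the rest of this proof, norms and inner products are those of $L^2(S^2)$. The function
\[
G=\|w'\|^2+k\|w\|^2-\frac{\langle\mathcal Aw,w\rangle}{\Delta}-\frac\lambda2\int_{S^2}\frac{\Sigma|w|^4}{\Delta^2}
\]
is integrable at infinity, because $u\in H$.

Choose $b$ with $bk_1>k_2$. For large $r$, the function $(r-b)k$ increases, while $(r-b)/\Delta$ and $(r-b)\Sigma/\Delta^2$ decrease. When $(r-b)G$ is differentiated, the terms from the derivatives of $w$ cancel by the equation. Hence $((r-b)G)'\ge0$ for large $r$. Since $1/r$ is not integrable, $G\le0$ for all large $r$.

Next put $W=r^jw$ with $j\ge1$, and
\begin{align}
G_j&=\|W'\|^2+\Big(k+\frac{j(j+1)}{r^2}-r^{-3/2}\Big)\|W\|^2-\frac{\langle\mathcal AW,W\rangle}{\Delta}-\frac\lambda2\int_{S^2}\frac{\Sigma|W|^4}{r^{2j}\Delta^2}\nonumber\\
&=r^{2j}\Big[G+\frac jr\big(\|w\|^2\big)'+\Big(\frac{2j^2+j}{r^2}-r^{-3/2}\Big)\|w\|^2\Big].\label{Gj}
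\end{align}
There is an $r_0$, independent of $j$, beyond which $r^2/\Delta$ and $\Sigma/\Delta^2$ decrease and $(r^2k-\sqrt r)'\ge k_1/2$. For $r\ge r_0$ the equation gives
\[
(r^2G_j)'\ge(4j+2)r\|W'\|^2-2\sqrt r\,\|W\|\|W'\|+\frac{k_1}2\|W\|^2 ,
\]
which is nonnegative once $(2j+1)k_1\ge1$.

Suppose that $w(r_1)\ne0$ for some $r_1\ge r_0$. By \eqref{Gj} we can fix such a $j$ with $G_j(r_1)>0$, and then $G_j>0$ for all $r\ge r_1$. For large $r$, the first and last terms in the bracket of \eqref{Gj} are nonpositive. So $\|w\|^2$ is eventually strictly increasing, which contradicts its integrability. Thus $u=0$ for $r\ge r_0$. Unique continuation for second order elliptic equations with a locally bounded potential \cite{Aronszajn} gives $u\equiv0$.
\end{proof}

\section{Stability and formation of the condensate}

In this section $M,a,m,\lambda$ are fixed, and constants may depend on them.

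\subsection{Control at the horizon}

The free energy controls $\Delta|\psi_r|^2$, which degenerates at $r_+$. We recover the missing derivative by the red--shift method of Dafermos and Rodnianski \cite{DR}.

Let $f$ be $u$ or $u_m$, and decompose a solution of \eqref{evol} as in \eqref{split}. Put
\[
Y^2=\|\eta\|_H^2+\|\psi_\tau\|_2^2,\qquad Y_1=\|(\eta,\psi_\tau)\|_X .
\]
Let $D$ be the $L^2$ norm, on $r_+<r<r_++M$, of the defect $zLf+\lambda\Sigma|z|^2zf^3$.

\begin{lemma}\label{red}
If $|z|+Y\le K$ on $[0,\tau]$, then
\[
Y_1(\tau)^2\le C\Big[e^{-c\tau}Y_1(0)^2+\sup_{[0,\tau]}(Y^2+D^2)+\F(0)-\F(\tau)\Big],
\]
where $c,C>0$ may depend on $K$ but not on $\tau$. For $f=u_m$ the constants are uniform for $\sigma$ near $\sigma_m$. In that case the estimate also holds for the linear equation, with no bound on $|z|+Y$.
\end{lemma}

\begin{proof}
Let $\chi(r)$ be smooth and nonincreasing, equal to $1$ near $r_+$ and to $0$ for $r\ge r_++M$. Set
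\[
I=\int\chi|\eta_r|^2,\qquad J=\int\chi\big[2Mr|\eta_r|^2-A\re(\psi_\tau\eta_r^*)\big].
\]
Then $cI-CY^2\le J\le C(I+Y^2)$ and $Y_1^2\lesssim I+Y^2$. Since $\eta_{r\tau}=\psi_{r\tau}-\dot zf_r$ and $|\dot z|\lesssim Y$,
\[
\dot J=\re\int\chi\eta_r^*\,(4Mr\psi_{r\tau}-A\psi_{\tau\tau})-\frac12\int\chi A\,\partial_r|\psi_\tau|^2+O(Y\sqrt I+Y^2).
\]
By integration by parts and \eqref{flux}, the second term is at most $CY^2-C\dot\F$. In the first term, \eqref{evol} gives
\[
4Mr\psi_{r\tau}-A\psi_{\tau\tau}=-(\Delta\eta_r)_r+\Big[-\frac{(\sin\theta\,\eta_\theta)_\theta}{\sin\theta}+\frac{m^2\eta}{\sin^2\theta}+\lambda\Sigma|\eta|^2\eta\Big]+S .
\]
On the support of $\chi$, the remainder $S$ is the defect plus $O(|\psi_\tau|+|\eta|+\lambda|z|^2|\eta|+\lambda|z||\eta|^2)$. By (a), its $L^2$ norm there is at most $C(Y+D)$.

The radial term contributes
\[
-\frac12\int\chi\Delta'|\eta_r|^2+\frac12\int\chi'\Delta|\eta_r|^2\le-(r_+-M)I .
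\]
The square bracket contributes
\[
\int\chi\Big[\frac12\partial_r\Big(|\eta_\theta|^2+\frac{m^2|\eta|^2}{\sin^2\theta}\Big)+\frac{\lambda\Sigma}4\,\partial_r|\eta|^4\Big]\le C(Y^2+\lambda Y^4),
\]
because the boundary terms at $r_+$ are nonpositive. Altogether $\dot J\le-cJ+C(Y^2+D^2)-C\dot\F$. Integrating this inequality proves the lemma.
\end{proof}

\subsection{Nonlinear stability}

The distance from a solution to the condensate, up to a phase, is
\[
d(\tau)=\inf_{\gamma\in\mathbb R}\big\|(\psi-e^{i\gamma}u,\psi_\tau)\big\|_X .
\]

\begin{theorem}\label{T2}
Let $m\Omega_H<\sigma<\sigma_m$. For every $K>0$ there is a constant $C$ such that every solution of \eqref{evol} with $d(0)\le K$ satisfies
\[
d(\tau)\le C\,d(0)\qquad\text{for all }\tau\ge0 .
\]
\end{theorem}

\begin{proof}
Use \eqref{split} with $f=u$. Since $Q[\psi]=Q[\psi-e^{i\gamma}u]$, Eq.~\eqref{key} and (a) give $\F(0)-E[u]\lesssim d(0)^2$. By \eqref{flux}, \eqref{key} and Lemma~\ref{gap}, at all later times
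\[
Y^2+\big\||\psi|^2-u^2\big\|_2^2+\F(0)-\F(\tau)\lesssim d(0)^2 .
\]
We also have the pointwise bound
\[
\big||z|-1\big|\,u^2\le u\big||\psi|-u\big|+u|\eta|\le\big||\psi|^2-u^2\big|+u|\eta| .
\]
As $u$ is bounded, it follows that $\big||z|-1\big|\lesssim d(0)$. The defect equals $\lambda\Sigma(|z|^2-1)zu^3$, so $D\lesssim d(0)$. Since $Y_1(0)\lesssim d(0)$, Lemma~\ref{red} gives $Y_1(\tau)\lesssim d(0)$. Finally, $d\lesssim Y_1+\big||z|-1\big|$.
\end{proof}

Because $K$ is arbitrary, every finite energy solution with winding number $m$ stays bounded in $X$. Inside the window, the repulsion alone therefore stops the superradiant growth.

\subsection{Growth from a small seed}

Near the upper edge of the window we can also say where the growth ends. Put $\varepsilon=\sigma_m^2-\sigma^2$.

\begin{theorem}\label{T3}
There are $\varepsilon_0,C>0$ with the following property. For $0<\varepsilon<\varepsilon_0$ there is a closed proper subspace $\mathcal N\subset X$ such that, for every $\xi\in X\setminus\mathcal N$ and all sufficiently small $\delta>0$, the solution with data $\delta\xi$ satisfies
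\[
\limsup_{\tau\to\infty}d(\tau)\le C\sqrt\varepsilon\;\|(u,0)\|_X .
\]
\end{theorem}

The admissible directions $\xi$ thus form an open dense set.

\begin{proof}
Use \eqref{split} with $f=u_m$. We take $\varepsilon$ small, and all constants are independent of it. A hat denotes the maximum of the modulus over $[0,\tau]$. By Lemma~\ref{gap} at $\sigma=\sigma_m$, and by \eqref{um},
\begin{equation}\label{coer}
cY^2+\frac\lambda2\|\psi\|_4^4\le\F+\varepsilon|z|^2,\qquad D\lesssim\varepsilon|z|+\lambda|z|^3 .
\end{equation}
Introduce a corrected amplitude $Z$ by
\[
\beta Z=\int u_m\big[A\psi_\tau-4Mr\psi_r-2(M+iB)\psi\big],\qquad
\beta=2Mr_+\oint u_m^2-2i\int Bu_m^2 .
\]
The number $\beta$ is the value of the first integral at $(\psi,\psi_\tau)=(u_m,0)$, so $Z=z+O(Y_1)$. By (d), $\Gamma=2\re(1/\beta)$ is positive. Let $g=\lambda\|u_m\|_4^4$. Testing \eqref{evol} with $u_m$ and using (a), we obtain
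\begin{equation}\label{amp}
\beta\dot Z=\varepsilon z-\lambda\int\Sigma u_m|\psi|^2\psi=\varepsilon z-g|z|^2z+\lambda\,O(|z|^2Y+Y^3).
\end{equation}

\emph{Step 1: the linear stage.} Consider the solution of the linear equation with data $\xi$. It has $\F(0)\lesssim Y_1(0)^2$ and $\F(\tau)\ge-\varepsilon|z|^2$. Hence \eqref{flux}, \eqref{coer} and Lemma~\ref{red} give
\begin{equation}\label{lin}
Y_1(\tau)\le C_1\big(Y_1(0)+\sqrt\varepsilon\,\hat z(\tau)\big).
\end{equation}
Let $\mathcal N$ be the subspace of data for which $z$ is bounded. For such data $Z$ is bounded too. Since $\beta\dot Z=\varepsilon Z+\varepsilon(z-Z)$ and $\Gamma>0$,
\[
Z(\tau)=-\frac\varepsilon\beta\int_\tau^\infty e^{\varepsilon(\tau-s)/\beta}(z-Z)(s)\,ds .
\]
It follows that $\sup|z|\lesssim\sup Y_1$, and \eqref{lin} then gives $\sup|z|\le CY_1(0)$. This uniform bound shows that $\mathcal N$ is closed and does not contain $(u_m,0)$.

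If $\xi\notin\mathcal N$, choose $\tau_0$ with $|z(\tau_0)|=\hat z(\tau_0)>Y_1(0)/\sqrt\varepsilon$. Then $Y_1<2C_1\sqrt\varepsilon|z|$ at $\tau_0$. The nonlinear solution with data $\delta\xi$, divided by $\delta$, solves \eqref{evol} with coupling $\lambda\delta^2$. It converges to the linear solution on $[0,\tau_0]$ as $\delta\to0$. For small $\delta$, the nonlinear solution therefore satisfies
\begin{equation}\label{cone}
0<|z|\le\sqrt\varepsilon,\qquad Y_1\le2C_1\sqrt\varepsilon\,|z|
\end{equation}
at $\tau_0$. We take this as the new origin of time.

\emph{Step 2: the nonlinear stage.} By \eqref{cone}, $\F(0)\lesssim\varepsilon|z(0)|^2$. Thus \eqref{flux} and \eqref{coer} give
\[
Y^2+\|\psi\|_4^4+\F(0)-\F(\tau)\lesssim\varepsilon\hat z^2 .
\]
Since $|z|\lesssim\|\psi\|_4+Y$, we get $\hat z\lesssim\varepsilon^{1/4}\hat z^{1/2}+\sqrt\varepsilon\,\hat z$, and so $\hat z\lesssim\sqrt\varepsilon$. Lemma~\ref{red} now yields $Y_1\lesssim\sqrt\varepsilon\,\hat z$ at all times. In particular $Z=z+O(\sqrt\varepsilon\,\hat z)$, and $\hat Z$ is comparable with $\hat z$. For $n=|Z|^2$, Eq.~\eqref{amp} becomes
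\[
\dot n=\Gamma n(\varepsilon-gn)+O\big(\varepsilon^{3/2}\sqrt{n\hat n}\big),\qquad 0<\hat n\le C_2\varepsilon .
\]

Let $\vartheta=\min\{\frac12,(2gC_2)^{-1}\}$. We claim that $n>\vartheta\hat n$ for all times. Near a first time of equality $\hat n$ would be constant, so that $\dot n\le0$ at that time. But there $gn\le\varepsilon/2$, which gives $\dot n\ge n(\Gamma\varepsilon/2-C\varepsilon^{3/2})>0$. This proves the claim. Consequently, for all $\tau\ge0$,
\begin{equation}\label{logistic}
\dot n=\Gamma n\big(\varepsilon-gn+O(\varepsilon^{3/2})\big).
\end{equation}
Comparison with logistic equations gives $\limsup|gn/\varepsilon-1|\lesssim\sqrt\varepsilon$. At late times we thus have $|z|=\sqrt{\varepsilon/g}+O(\varepsilon)$ and $Y_1\lesssim\varepsilon$.

\emph{Step 3: comparison with the condensate.} The stationary solution $\psi=u$ has $\F<0$ and $z>0$. As above, \eqref{coer} gives $Y\lesssim\sqrt\varepsilon\,z$ and $z\lesssim\sqrt\varepsilon$. Lemma~\ref{red} with $\tau\to\infty$ gives $Y_1\lesssim\varepsilon$, and \eqref{amp} with $\dot Z=0$ gives $gz^2=\varepsilon+O(\varepsilon^{3/2})$. Therefore
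\begin{equation}\label{onset}
\big\|\big(u-\sqrt{\varepsilon/g}\,u_m,0\big)\big\|_X\lesssim\varepsilon .
\end{equation}
Together with Step 2 this yields $\limsup d\lesssim\varepsilon$, while $\|(u,0)\|_X\ge c\sqrt\varepsilon$.
\end{proof}

By \eqref{logistic}, the squared amplitude first grows at approximately the rate $\Gamma\varepsilon$ and then levels off near $\varepsilon/g$. By \eqref{onset}, the condensate appears continuously at $\sigma_m$, with the exponent $1/2$ of a mean field transition.

\section{Thomas--Fermi approximation in the Kerr background}

Dropping the derivatives in \eqref{GP}, as in \cite{CEMN} and as Ryan did for rotating boson stars \cite{Ryan}, leads to the density
\begin{equation}\label{TF}
\rho_{\rm TF}=\frac{(\omega^2p-\sigma^2)_+}{\lambda}.
\end{equation}
The static profile of \cite{CEMN} diverges at the horizon, whereas \eqref{TF} vanishes in a neighbourhood of it. Its accuracy is governed by the length $R$ and the dimensionless number $h$ defined by
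\[
R=\frac{2M\omega^2}{\sigma^2-\omega^2},\qquad h=\frac1{\omega\sqrt{MR}} .
\]

\begin{theorem}\label{T4}
Fix $s_0\in(1,p_{\max})$. There are $h_0,C>0$, depending only on $a/M$ and $s_0$, with the following property. For all $m\ge1$ and $\lambda>0$, if $1<\sigma^2/\omega^2\le s_0$ and $h\le h_0$, then $\sigma<\sigma_m$ and
\[
\|u^2-\rho_{\rm TF}\|_k\le C\,h|\ln h|\;\|\rho_{\rm TF}\|_k,\qquad k=1,2 .
\]
\end{theorem}

The norms extend over the whole exterior, including the edge of the cloud.

\begin{proof}
Take $M=1$, so that $R>1$, and assume $h\le\frac12$. Put $P=p-\sigma^2/\omega^2=p-1-2/R$ and $P_\pm=\max(\pm P,0)$. For real $v$,
\begin{equation}\label{Rfun}
\frac{\lambda}{\omega^4}E\Big[\frac{\omega v}{\sqrt\lambda}\Big]=T[v]-\frac12\|P_+\|_2^2,\qquad
T[v]=\int\Big(\frac{|\nabla v|^2}{\omega^2}+\Sigma P_-v^2+\frac\Sigma2(v^2-P_+)^2\Big).
\end{equation}

We first locate the set $\{P>0\}$. By \eqref{pbound} it lies in $r<2R$, and $P_-\ge1/R$ for $r\ge4R$. It stays away from the horizon, where $p<0$. Also, if $p>1$, then \eqref{p} gives $r_+^2/\sin^2\theta<(r+r_+)^2-r^2\le3rr_+$. Hence $\sin^2\theta>1/(3r)$ on this set.

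Next we have
\begin{equation}\label{lower}
\|P_+\|_2^2\ge cR,\qquad\|P_+\|_1\ge cR^2 .
\end{equation}
For large $R$ this holds because $P\ge1/R$ when $R/4<r<R/2$ and $\sin\theta>1/2$. For bounded $R$ it follows from $P_+\ge(p-s_0)_+\not\equiv0$.

Differentiating \eqref{p} gives $|\D p|\lesssim r^{-1}+r^{-2}\sin^{-4}\theta$. The angular integral of $\sin^{-4}\theta$ over $\sin^2\theta>1/(3r)$ is $O(r)$. Therefore $\int_{P>0}|\D p|\lesssim\ln(2R)$.

Consider the trial function $v_\delta=P_+/\sqrt{P_++\delta}$ with $\delta=h/R$. It satisfies $0\le P_+-v_\delta^2\le\delta$. An integration by parts gives
\[
\int|\nabla v_\delta|^2\le\int_{P>0}\frac{|\nabla P|^2}{P+\delta}
=-\int(\D p)\ln\Big(1+\frac{P_+}\delta\Big)\lesssim\ln(2R)\,\ln\Big(1+\frac2\delta\Big).
\]
Now $\omega^{-2}=\delta^2R^3=h^2R$, and $R\le(\Omega_Hh)^{-2}$. It follows that
\begin{equation}\label{trial}
T[v_\delta]\lesssim R\,h^2\ln^2h .
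\end{equation}
For small $h$, Eqs.~\eqref{Rfun}--\eqref{trial} show that $E$ takes negative values. Thus $\sigma<\sigma_m$.

By Theorem~\ref{T1}, the function $v=\sqrt\lambda\,u/\omega$ minimizes $T$, so it also obeys \eqref{trial}. Since $\|v^2-P_+\|_2^2\le2T[v]$, the case $k=2$ follows from \eqref{lower}. For $k=1$ we use the Cauchy--Schwarz inequality on $r<4R$ and the bound $P_-\ge1/R$ outside:
\[
\|v^2-P_+\|_1\lesssim R^{3/2}\,T[v]^{1/2}+R\,T[v]\lesssim R^2h|\ln h| .
\]
Together with \eqref{lower}, this completes the proof.
\end{proof}

We now describe two regimes in which $h$ is small.

\subsection{Large winding number}

Let $m\to\infty$ with $\sigma^2/\omega^2$ fixed in $(1,p_{\max})$. Then the relative error is $O(m^{-1}\ln m)$. The limiting cloud fills the bounded region $p>\sigma^2/\omega^2$, which avoids both the axis and the horizon. Since $p=-g^{tt}+2l g^{t\varphi}-l^2g^{\varphi\varphi}$ with $l=1/\Omega_H$, its density contours are the equipotentials of a thick disc with constant specific angular momentum $l$ \cite{AJS}.

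Theorem~\ref{T4} and \eqref{sigmam} also give $\sigma_m^2/\omega^2\to p_{\max}$; compare the WKB analysis of linear clouds in \cite{Hod17}. As $a\to M$, the function $p$ tends to $1+2M/r$ at each equatorial point with $r>M$, so $p_{\max}\to3$. For rapid rotation and large $m$, the window \eqref{window} therefore approaches $\omega<\sigma<\sqrt3\,\omega$.

\subsection{Lower edge of the window}

Now fix $m$, for instance $m=1$, and let $\sigma$ decrease to $\omega$. Then $R\to\infty$ and $h\to0$. With $r=Rx$, Eq.~\eqref{pbound} shows that $RP_+\to2M(1/x-1)_+$ off the axis. Moreover $RP_+$ is at most $4M/x$ and vanishes for $x\ge2$. By dominated convergence and Theorem~\ref{T4},
\begin{equation}\label{halo}
u^2\simeq\frac{2M\omega^2}{\lambda}\Big(\frac1r-\frac1R\Big)_+ ,
\end{equation}
with a relative $L^1$ error that tends to zero. To leading order in $M/r$, this is the Schwarzschild density proposed in \cite{CEMN}. Here it arises as the limit of exact, stable solutions.

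The particle number is the charge of the current $-i(\Phi^*\nabla^\mu\Phi-\Phi\nabla^\mu\Phi^*)$, namely $N=2\int Bu^2$. We have $B=\omega\Sigma+O(r)$. Splitting the integral at $r=\sqrt{MR}$ and using $\lambda u^2\le2\omega^2$ gives $\int ru^2=O(R^{3/2})$. Hence \eqref{halo} implies
\begin{equation}\label{N}
N=\frac{32\pi}{3}\,\frac{M^3\omega^7}{\lambda(\sigma^2-\omega^2)^2}\,\big(1+o(1)\big),\qquad\sigma\downarrow m\Omega_H .
\end{equation}
The condensate thus leaves the window by spreading to infinite size.

\section{Conclusions and outlook}

Around a Kerr black hole, the analogy of \cite{CEMN} leads to an exact ground state. The geometry provides the trap, and the horizon fixes the chemical potential and dissipates the free energy. The condensate exists precisely for $m\Omega_H<\sigma<\sigma_m$. It is unique, and it is nonlinearly stable at fixed winding number. Near the upper edge of the window it is approached from generic small seeds, with relative accuracy $O(\sqrt\varepsilon)$. Near the lower edge, and for large $m$, its density is the Thomas--Fermi one.

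Three questions remain open. First, we have proved that solutions stay close to the condensate, but not that they converge to it. Second, our results do not cover perturbations with other winding numbers. The free energy is unbounded below once these are allowed, and the results of \cite{GS} for hairy black holes suggest slow superradiant instabilities there. Third, the metric was kept fixed. The stress--energy tensor of the condensate scales as $1/\lambda$, so one may try to continue the whole family to solutions of the Einstein equations at large $\lambda$.

\end{document}
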